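\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\ee}{\mathbf e}
\newcommand{\HH}{\mathbf H}
\newcommand{\nn}{\mathbf n}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Nn}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\entropy}{\operatorname{entropy}}
\newcommand{\arccosh}{\operatorname{arccosh}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Planar Ends]{Planar Ends and the Least Entropy of Translators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complete, connected, embedded translator in $\RR^3$ with $k\ge 2$ ends is known to have entropy at least $k+1$. This paper shows that the bound is attained: for every $k\ge2$ in genus zero, and for every $k\ge 3$ in every genus. The examples are made by attaching vertical planes to a $\Delta$-wing with small necks. In particular, there is a translating annulus of entropy $3$, the least possible value for a translator of finite genus that is not simply connected.
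\end{abstract}

\maketitle

\section{Introduction}

Entropy organizes the study of translators for mean curvature flow. White~\cite{white} bounded the entropy of a compact translator in terms of its boundary, and Hoffman, Mart\'in, and White~\cite{annuloids} used that bound to produce complete translating annuli, the annuloids. Finite entropy is also the basic hypothesis in the classification theory of complete translators~\cite{GMM1,GMM2}.

A central question in that theory is how much entropy a given topology requires. Peng~\cite{peng} recently proved two lower bounds for a complete, connected, embedded translator $M$ in $\RR^3$.
\begin{enumerate}
\item[(P1)] If $M$ has finite genus and entropy less than $3$, then $M$ is a vertical plane, a bowl soliton, a (possibly tilted) grim reaper cylinder, or a $\Delta$-wing.
\item[(P2)] If $M$ has finite entropy and $k\ge2$ ends, then $\entropy(M)\ge k+1$. If equality holds, then $M$ lies in a slab, and all but one of its ends are asymptotic to parallel vertical planes.
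\end{enumerate}
The familiar examples with more than one end do not attain the second bound. The rotationally invariant annuli of~\cite{CSS} have entropy $2\sqrt{2\pi/e}\approx 3.04$, the annuloids have entropy $4$, and the three-ended surfaces of~\cite{DDN,smith} have entropy $3\sqrt{2\pi/e}\approx 4.56$. We know of no earlier connected, nonflat, embedded translator with an end asymptotic to a plane.

In this paper, we construct such translators and show that (P2) is sharp. The simplest case is the following.

\begin{theorem}\label{annulus-theorem}
There is a properly embedded translating annulus in $\RR^3$ with entropy $3$. One end is asymptotic to a $\Delta$-wing, and the other is asymptotic to a vertical plane.
\end{theorem}

\begin{corollary}
Among complete, connected, embedded translators in $\RR^3$ that have finite genus and are not simply connected, the least entropy is $3$.
\end{corollary}

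This follows from the theorem because the surfaces in (P1) are simply connected.

To state the general result, we fix some conventions. We use coordinates $(x,y,z)$. A {\bf translator} is a surface whose mean curvature vector is $\HH=\ee_z^\perp$, so that $t\mapsto M+t\ee_z$ is a mean curvature flow. The {\bf entropy} of $M$ is the supremum over $q\in\RR^3$ and $t>0$ of
\[
 \Phi_{q,t}[M]=\frac1{4\pi t}\int_M e^{-|X-q|^2/4t}\,dA(X).
\]
An end is {\bf planar} if, after a rotation about the $z$-axis, it is the graph $y=w(x,z)$ of a function that is defined outside a compact set and tends to a constant at infinity.

\begin{theorem}\label{main-theorem}
Suppose that $k\ge3$ and $g\ge0$, or that $k=2$ and $g=0$. Then there is a connected, properly embedded translator $M$ in $\RR^3$ of genus $g$ with $k$ ends such that
\[
  \entropy(M)=k+1.
\]
One end of $M$ is asymptotic to a $\Delta$-wing, and the other $k-1$ ends are planar. The surface is symmetric about the plane $\{x=0\}$, and it can be chosen to lie in a slab of any given width greater than $\pi$.
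\end{theorem}

Together with (P2), this gives

\begin{corollary}
For $g$ and $k$ as in Theorem~\ref{main-theorem}, the least entropy of a complete, connected, embedded translator with genus $g$ and $k$ ends is exactly $k+1$. In particular, translators of entropy $4$ can have any genus.
\end{corollary}

The proof of Theorem~\ref{main-theorem} does not use (P1) or (P2). It rests on the following observation. A small neck between two nearly vertical sheets is in equilibrium only where the gap between the sheets decreases with height at the rate $e^{-z/2}$. The gap between parallel planes is constant, so they cannot be joined in this way. But the arm of a narrow $\Delta$-wing approaches its asymptotic plane faster than $e^{-z/2}$, so a nearby plane can be attached to it. The new neck dents that plane, and the dent creates an equilibrium position for a much smaller neck leading to a second plane. The process can be repeated. From the second step on, the equilibrium is a saddle point, and that allows a whole row of necks to be inserted.

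Modeling necks by logarithmic poles and balancing their forces is a standard method; see Traizet~\cite{traizet} and Kapouleas~\cite{kapouleas}. The splitting into inner and outer equations in Section~\ref{gluing-section} is in the style of~\cite{DKW}, and the zeros of Hermite polynomials occur as a balanced configuration in~\cite{traizet-weber}. The idea of joining two $\Delta$-wings by a small neck is discussed in~\cite{annuloids}.

\begin{remark}
We do not determine the least entropy for positive genus when there are only one or two ends. Our construction allows only one neck on the $\Delta$-wing.
\end{remark}

\section{The Gluing Construction}\label{gluing-section}

Write $p=(x,z)$. If $\xi$ is a vector field transverse to a surface with unit normal $\nu$, we call
\[
 \frac{(\HH-\ee_z)\cdot\nu}{\xi\cdot\nu}
\]
the {\bf residual} of the surface. It vanishes exactly for translators. For a graph $y=w(p)$ and $\xi=\ee_y$, the residual is
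\[
 Q(w)=a^{ij}w_{ij}+w_z=\Lambda w-\Nn(w),
\]
where
\[
 a^{ij}=\delta_{ij}-\frac{w_iw_j}{1+|Dw|^2},\qquad
 \Lambda=\Delta+\partial_z,\qquad
 \Nn(w)=\frac{w_iw_jw_{ij}}{1+|Dw|^2}.
\]
The Green's function of $\Lambda$ is
\[
 G(p)=e^{-z/2}K_0(|p|/2)>0,
\]
where $K_0$ is the modified Bessel function. Thus $\Lambda G=0$ away from $0$, $G$ is bounded outside any neighborhood of $0$, and
\begin{equation}\label{pole}
 e^{z/2}G(p)=-\log|p|+\text{const}+O(|p|^2|\log|p||)\qquad(p\to0).
\end{equation}
The expansion may be differentiated.

We need the following facts about $\Delta$-wings~\cite{HIMW,BLT}; see also \cite[\S2]{annuloids}. For each $b>\pi/2$, there is a complete translator $D$ that is the graph $z=f(x,y)$ of a function on $\RR\times(-2b,0)$ with $D^2f>0$. It is symmetric about $\{x=0\}$ and $\{y=-b\}$. As $t\to\pm\infty$, the functions $f(x+t,y)-f(t,-b)$ converge smoothly on compact sets to tilted grim reapers, whose graphs are ruled by lines of slope $\pm s$. Here $s=((2b/\pi)^2-1)^{1/2}$. We fix any $b>\pi/2$ with $s<1/3$.

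The half of $D$ in $\{y>-b\}$ is a graph $y=-W(p)$, with $W>0$ even in $x$. By Proposition~\ref{arm-proposition} below, there is a sequence of vertical translates of $D$ for which
\[
 \eps:=W(0)\to0,\qquad -W_z(0)/\eps\to\kappa\ge 3/4,
\]
and for which the following hold, with $L=|\log\eps|$ and a fixed $c_0>0$:
\begin{enumerate}
\item[(D1)] $e^{-z/2}\le C\eps^{-4/7}$ on $D$.
\item[(D2)] $W$ and its derivatives of each order are $O(\eps^{1/2})$ on $\BB(0,c_0L+2)$, and are $O(\eps)$ on each fixed disk.
\end{enumerate}
From now on, $D$ is a term far out in this sequence. We write $A\lesssim B$ to mean $A\le CL^CB$, where $C$ does not depend on $\eps$. The symbols $O(\cdot)$ and $o(\cdot)$ hide no powers of $L$. We set
\[
 \rho=\eps^{1/20},\qquad \delta=1/20,\qquad \theta=\min\{c_0/4,1/30\},
\]
and we use the H\"older exponent $\alpha=1/2$.

Fix $n\ge1$ and a finite set of {\bf necks} $a$, each assigned to a {\bf layer} $j\in\{1,\dots,n\}$. A {\bf configuration} gives each neck a position $p_a=(x_a,z_a)$ and a size $\tau_a$, with
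\[
 |p_a|\le n,\qquad |p_a-p_{a'}|\ge 1/L\quad(a\ne a'),\qquad \eps L^{-n-1}\le\tau_a\le\eps.
\]
Note that any quantity $\lesssim\eps^{1+c}$, with $c>0$, is $o(\tau_a)$. Let
\[
 r_a=|p-p_a|,\qquad \varrho_a=r_a/\tau_a,\qquad G_a=G(\cdot-p_a).
\]
We drop the index $a$ when only one neck is involved.

There are $n+1$ {\bf sheets}. Sheet $0$ is $D$, and sheets $1,\dots,n$ are copies of the plane $\{y=0\}$. A neck in layer $j$ will join sheet $j$, on which it has sign $+$, to sheet $j-1$, on which it has sign $-$.

A function $u$ on a sheet defines the surface $\{q+u(q)\xi(q)\}$. On the planes, $\xi=\ee_y$. On $D$, we let $\nu$ be the outward normal and take for $\xi$ a smooth convex combination of $\nu$ and $\ee_y$, depending only on $\nu$ through $\nu\cdot\ee_y$, that equals $\ee_y$ where $\nu\cdot\ee_y\ge3/4$ and equals $\nu$ where $\nu\cdot \ee_y\le1/2$. Let $Q_j(u)$ be the residual on sheet $j$, and let $\Lambda_j$ be its linearization at $0$. Thus $Q_j=Q$ and $\Lambda_j=\Lambda$ for $j\ge1$. We identify $\BB(0,c_0L+2)$ with the graph of $-W$ over it; there $Q_0(u)=Q(-W+u)$.

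On the planes, let $z_-=\max\{-z,0\}$ and
\[
 \omega_0=\min\{1,e^{-z/2}\},\qquad \omega_1=\omega_0(1+z_-)^{-1/2},\qquad \omega_2=\omega_0(1+z_-)^{-3/2},
\]
and define
\[
 \|v\|_X=\sup_p\left(\frac{|v|}{\omega_0}+\frac{\|Dv\|_{C^{1,\alpha}(\BB(p,1))}}{\omega_1}\right),
 \qquad
 \|f\|_Y=\sup_p\frac{\|f\|_{C^{\alpha}(\BB(p,1))}}{\omega_2}.
\]
On $D$, let $\|\cdot\|_X$ and $\|\cdot\|_Y$ be the suprema of $e^{z/2}$ times the $C^{2,\alpha}$ and $C^\alpha$ norms on unit balls. By Lemmas~\ref{plane-lemma} and~\ref{wing-lemma} below, each $\Lambda_j$ has a right inverse $\Lambda_j^{-1}:Y\to X$, with norm independent of $\eps$.

Let $\Cc$ be the catenoid $\{|p|=\cosh y\}$, and write $\varrho=|p|$ on $\Cc$. Fix a rotationally invariant transverse field $\xi$ on $\Cc$ that equals $\pm\ee_y$ where $\varrho\ge2$ and $\pm y>0$. Let $\Hh(\varphi)$ be $\HH\cdot\nu/(\xi\cdot\nu)$ for the surface $\{q+\varphi\xi\}$. Where $\varrho\ge2$, that surface consists of the graphs $y=\pm U$, and
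\[
 U=\arccosh\varrho+\varphi,\qquad \Hh(\varphi)=\Delta U-\Nn(U).
\]
Let $|\varphi|_{l,\beta}$ be the supremum of $\varrho^{-\beta}$ times the scale-invariant $C^{l,\alpha}$ norm on the geodesic ball of radius $\varrho/2$. Near $0$, $\Hh$ is a smooth map from the space with norm $|\cdot|_{2,\delta}$ to the space with norm $|\cdot|_{0,\delta-2}$.

Let $\nu'=(\nu_x,\nu_z)$, and let $N$ be $\nu'$ times a fixed nonzero, nonnegative function of $\varrho$ supported in $\{\varrho<2\}$. By Lemma~\ref{catenoid-lemma} below, there is a bounded linear operator $K$ between these spaces such that $\varphi=Kf$ solves $\Hh'(0)\varphi=f+\mu\cdot N$ for some $\mu\in\RR^2$.

We now define the surfaces. The first approximation on sheet $j$ is
\[
 u_j^0=\sum_{a\in\text{layer }j+1}\tau_aG_a-\sum_{a\in\text{layer }j}\tau_aG_a.
\]
(Layers $0$ and $n+1$ are empty.) For $j=0$, we multiply this by a radial cutoff that equals $1$ on $\BB(0,c_0L)$ and vanishes outside $\BB(0,c_0L+1)$, and we extend by $0$ to $D$. The unknowns are functions $\varphi_a$ on $\Cc$ and $v_j$ on the sheets, with
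\begin{equation}\label{ball}
 |\varphi_a|_{2,\delta}\le\eps^{1/2},\qquad \|v_j\|_X\le\eps^{1+\theta}.
\end{equation}
Let $\chi$ be a smooth cutoff with $\chi(t)=1$ for $t\le1$ and $\chi(t)=0$ for $t\ge2$. Remove the disks $\{r_a<3\tau_a\}$ from sheet $j$, for $a$ in layers $j$ and $j+1$. On what remains, let
\begin{equation}\label{ansatz}
 u_j=u_j^0+v_j+e_j,\qquad
 e_j=\sum_a\pm\tau_a\,\chi(r_a/\rho)\left(U_a-\log 2\varrho_a\right).
\end{equation}
Here $\pm$ is the sign of $a$ on sheet $j$, and $U_a=\arccosh\varrho+\varphi_a$ is evaluated at the point of the end $\{\pm y>0\}$ of $\Cc$ that lies over $(p-p_a)/\tau_a$. Let $\Sigma_j$ be the surface defined by $u_j$. We put $w_j=u_j$ and $w_j^0=u_j^0$ for $j\ge1$, and $w_0=-W+u_0$ and $w_0^0=-W+u_0^0$.

Consider one neck, and the sheet on which it has sign $\pm$. By~\eqref{pole}, we can write
\[
 w^0+v=\beta^\pm\pm\tau\log2\varrho+h^\pm,\qquad h^\pm(p_a)=0,
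\]
with $\beta^\pm$ constant. Then
\begin{equation}\label{near-neck}
 w=\beta^\pm+h^\pm\pm\tau U\qquad(3\tau\le r\le\rho).
\end{equation}
Let $\eta(\varrho)$ be a cutoff that vanishes for $\varrho\le2$ and equals $1$ for $\varrho\ge5/2$. Define $\psi$ on $\Cc\cap\{\varrho\le 3\rho/\tau\}$ by
\[
 \psi=\pm\tau^{-1}\eta\,h^\pm(p_a+\tau p).
\]
By~\eqref{pole} and (D2), $|\psi|_{2,1}\lesssim\eps$. Also, $\psi$ depends affinely on $v$, with Lipschitz constant $O(1)$. The {\bf neck piece} is
\[
 N_a=p_a+\tau\{q+(\varphi+\psi)\xi: q\in\Cc,\ \varrho\le3\}.
\]
By~\eqref{near-neck}, it joins smoothly onto $\Sigma_j-\beta^+\ee_y$ and $\Sigma_{j-1}-\beta^-\ee_y$. So $N_a$ fits between the two sheets provided $\Sigma_j$ is translated relative to $\Sigma_{j-1}$ by $d_a\ee_y$, where
\[
 d_a=\beta^--\beta^+.
\]

Next we solve the translator equation, up to two real conditions for each neck. Let $T$ be $\tau$ times the residual of the surface $p_a+\tau\{q+(\varphi+\psi)\xi\}$, for $\varrho\le\rho/\tau$. Define $E$ by
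\[
 T=\Hh(\varphi)+E\pm\tau\eta\,\Lambda_iv_i,
\]
where $i$ is the sheet attached to the end in question and $\Lambda_iv_i$ is evaluated at $p_a+\tau p$. Consider the system
\begin{align}
 \varphi_a&=K\big(\Hh'(0)\varphi_a-\Hh(\varphi_a)-\chi(2r_a/\rho)E_a\big),\label{inner}\\
 v_j&=\Lambda_j^{-1}f_j,\qquad f_j=\Big(1-\sum_a\chi(8r_a/\rho)\Big)\big(\Lambda_jv_j-Q_j(u_j)\big).\label{outer}
\end{align}
The sum is over layers $j$ and $j+1$, and $f_j$ is extended by $0$ across the removed disks. We claim that the right sides define a contraction of the set~\eqref{ball}. Below, $\dot\varphi$ and $\dot v$ denote differences of two choices of the unknowns.

First consider $E$. Where $\varrho\le3$, $E$ is the sum of $\mp\tau\eta\Lambda_iv_i$ and a smooth function of $\tau$ and the $2$-jets of $\varphi$ and $\psi$ that vanishes when $\tau=0$ and $\psi=0$. Where $\varrho\ge3$, we have $T=\pm\tau Q(w)$ and
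\[
 \Delta\psi+\tau\partial_z(\psi+\log\varrho)=\pm\tau\Lambda(w^0+v),
\]
so
\[
 E=\tau\partial_z(U-\log\varrho)-\big(\Nn(U+\psi)-\Nn(U)\big)\pm\tau\big(\Lambda w_i^0+(\Lambda-\Lambda_i)v_i\big).
\]
The first term is $O(\tau\varrho^{-3}+\rho|\varphi|_{2,\delta}\varrho^{\delta-2})$. Since $|DU|+|D\psi|\lesssim1/\varrho$ in this region, the second is $\lesssim\eps\varrho^{-3}$. The third vanishes if $i\ge1$, and it is $O(\tau\eps^3)$ if $i=0$, by (D2). The same computations apply to H\"older seminorms and to differences. Hence
\begin{equation}\label{inner-estimate}
\begin{gathered}
 |\chi(2r/\rho)E|_{0,\delta-2}\lesssim\eps+\rho|\varphi|_{2,\delta},\\
 |\chi(2r/\rho)\dot E|_{0,\delta-2}\lesssim\rho|\dot\varphi|_{2,\delta}+\|\dot v\|_X.
\end{gathered}
\end{equation}
The rest of the right side of~\eqref{inner} is quadratic in $\varphi$.

Now consider $f_j$. Only the region where all the relevant $r_a$ are at least $\rho/8$ matters. In that region,
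\[
 \|e_j\|_X\lesssim\eps^{4/5}\max_a|\varphi_a|_{2,\delta}+\eps^2,\qquad
 \|u_j\|_X\lesssim\eps\rho^{-3}=\eps^{17/20}.
\]
(For the behavior of $G$ at infinity, see~\eqref{green-bounds}.) Multiplying by the cutoff in~\eqref{outer} costs at most a factor $C/\rho$. For $j\ge1$,
\[
 \Lambda_jv_j-Q_j(u_j)=-\Lambda e_j+\Nn(u_j).
\]
Here $e_j$ has compact support, and $\|\Nn(u)\|_Y\le C\|u\|_X^3$ because $\omega_1^3\le\omega_2$. For $j=0$,
\[
 \Lambda_0v_0-Q_0(u_0)=-\Lambda_0e_0-\Lambda u_0^0-(\Lambda_0-\Lambda)u_0^0-\big(Q_0(u_0)-\Lambda_0u_0\big).
\]
The term $\Lambda u_0^0$ is supported where $|p|\ge c_0L$, so its $Y$-norm is $O(\eps^{1+c_0/2})$. The coefficients of $\Lambda_0-\Lambda$ are $O(\eps)$ on the support of $u_0^0$, by (D2). By (D1), $u_0$ is small in $C^{2,\alpha}$ on the region in question, and the last term has $Y$-norm at most
\[
 C\eps^{-4/7}\|u_0\|_X^2\lesssim\eps^{79/70}.
\]
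Altogether,
\begin{equation}\label{outer-estimate}
 \|f_j\|_Y\lesssim\eps^{1+2\theta},\qquad
 \|\dot f_j\|_Y\lesssim\eps^{3/4}\max_a|\dot\varphi_a|_{2,\delta}+\eps^{1/5}\|\dot v_j\|_X.
\end{equation}
By~\eqref{inner-estimate} and~\eqref{outer-estimate}, the set~\eqref{ball} is mapped into itself, and the map is a contraction for the norm $\max|\varphi_a|_{2,\delta}+\eps^{-1/2}\max\|v_j\|_X$. So the system has a unique solution satisfying~\eqref{ball}.

For this solution, \eqref{inner} gives
\[
 T=\mu\cdot N\pm\tau\eta\Lambda_iv_i\qquad(r\le\rho/2).
\]
In particular, $Q_i(u_i)=\Lambda_iv_i$ for $3\tau\le r\le\rho/2$. By~\eqref{outer}, $\Lambda_iv_i=f_i=0$ for $r\le\rho/2$. Thus $T=\mu\cdot N$ there. Equation~\eqref{outer} also gives $Q_j(u_j)=0$ where the $r_a$ are at least $\rho/4$. Therefore each $\Sigma_j$ is a translator, and $N_a$ has residual $\tau^{-1}\mu\cdot N$.

It remains to compute $d_a$ and $\mu$. For a neck in layer $j$, let
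\[
 R_a=w_j^0-w_{j-1}^0+2\tau_aG_a.
\]
This is the regular part of the gap between the sheets; it is smooth near $p_a$. By~\eqref{pole} and~\eqref{ball},
\begin{equation}\label{offset}
 d_a=2\tau_a|\log\tau_a|-R_a(p_a)+O(\tau_a).
\end{equation}

Let $S$ be $N_a$ together with the two adjoining annuli $\{3\tau\le r\le3\rho\}$. Define the {\bf force} on the neck to be
\[
 F_a=-\frac1{2\pi\tau}\int_Se^{z-z_a}\big((\HH-\ee_z)\cdot\nu\big)\,\nu'\,dA.
\]
The integral equals $\tau$ times a matrix applied to $\mu$, and the matrix is close to the invertible matrix $\int_\Cc(\xi\cdot\nu)\,\nu'\otimes N$. So $F_a=0$ if and only if $\mu=0$.

For a constant vector $e$ in the $xz$-plane,
\[
 \operatorname{div}_S(e^ze^\top)=e^z\big(e\cdot\ee_z+((\HH-\ee_z)\cdot\nu)(\nu\cdot e)\big).
\]
Integrate this over $S$, and subtract twice the same identity for the flat disk $B=\{r\le3\rho\}$. With $\nn=Dr$, the result is
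\begin{equation}\label{flux}
\begin{aligned}
 -2\pi\tau F_a
 &=\sum_\pm\int_{\partial B}e^{z-z_a}\left(\big(\sqrt{1+|Dw|^2}-1\big)\nn-\frac{(\nn\cdot Dw)\,Dw}{\sqrt{1+|Dw|^2}}\right)\\
 &\quad-\left(\int_Se^{z-z_a}-2\int_Be^{z-z_a}\right)\ee_z.
\end{aligned}
\end{equation}
On the annuli, $|Dw|=(\tau/r)\big(1+O(\tau^2/r^2+\rho^{1/2})\big)$, and $N_a$ has area $O(\tau^2)$. Thus the quantity in the last parentheses is
\[
 2\pi\tau^2\log(\rho/\tau)+O(\tau^2).
\]
On $\partial B$, we have $w=w^0+v$. So by~\eqref{pole},
\[
 Dw=\pm\frac\tau r\nn+q^\pm+O(\tau),\qquad
 q^\pm=D(w^0\pm\tau G_a)(p_a)\mp\frac\tau2(\log\rho)\,\ee_z,
\]
and $|q^\pm|\lesssim\eps$. The expression in large parentheses in the first line of~\eqref{flux} is therefore
\[
 -\frac{\tau^2}{2r^2}\nn\mp\frac\tau rq^\pm+O(\tau^2/r).
\]
Since $e^{z-z_a}=1+O(\rho)$ and $\int_{\partial B}\nn=0$, the sum of the two boundary integrals is
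\[
 -2\pi\tau(q^+-q^-)+O(\tau^2)=-2\pi\tau\big(DR_a(p_a)-\tau(\log\rho)\ee_z\big)+O(\tau^2).
\]
The terms containing $\log\rho$ cancel in~\eqref{flux}, leaving
\begin{equation}\label{force}
 F_a=DR_a(p_a)+\tau_a|\log\tau_a|\,\ee_z+O(\tau_a).
\end{equation}

We summarize the construction.

\begin{theorem}\label{gluing-theorem}
If $\eps$ is small, then each configuration determines translators $\Sigma_0,\dots,\Sigma_n$, given by~\eqref{ansatz} and~\eqref{ball}, and neck pieces $N_a$. The piece $N_a$ is a translator if and only if $F_a=0$. Formulas~\eqref{offset} and~\eqref{force} hold uniformly in the configuration. The quantities $d_a$ and $F_a$ depend continuously on the configuration, and the construction commutes with reflection in $\{x=0\}$.
\end{theorem}

\begin{proof}
Only the last sentence remains to be proved. The operators $K$ and $\Lambda_j^{-1}$ commute with the reflection, so equivariance follows from uniqueness. Suppose that a sequence of configurations converges, with $\eps$ fixed. By~\eqref{ball}, a subsequence of the solutions converges in $C^2_{\rm loc}$ to functions that satisfy~\eqref{ball}. The operators $K$ and $\Lambda_j^{-1}$ preserve bounded, locally uniform convergence (see Section~\ref{linear-section}). Hence the limit solves~\eqref{inner} and~\eqref{outer} for the limit configuration, and continuity also follows from uniqueness.
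\end{proof}

\section{Translators with Planar Ends}

Let $n=k-1$. We put one neck in each of the layers $1,\dots,n-1$, and $g+1$ necks in layer $n$. Under the hypotheses of Theorem~\ref{main-theorem}, layer $1$ has exactly one neck.

\begin{theorem}\label{balancing-theorem}
If $\eps$ is small, there is a configuration, symmetric about $\{x=0\}$, such that $F_a=0$ for all $a$ and such that $d_a$ has the same value $d_j$ for all $a$ in layer $j$. Furthermore, for $a$ in layer $j$,
\[
 p_a=(0,j-1)+o(1),\qquad c\,\eps L^{-j}\le\tau_a\le C\eps L^{-j},\qquad d_j\ge cL\tau_a,
\]
where $c>0$ and $C$ do not depend on $\eps$.
\end{theorem}

\begin{proof}
Let
\[
 \gamma=-G_z(\ee_z),\qquad \bar d=2\gamma-G(\ee_z).
\]
Since $K_0'=-K_1<0$, we have $\bar d=e^{-1/2}K_1(1/2)>0$, and hence $\gamma>0$. The vector field
\[
 P=DG+\tfrac12(G+\bar d)\,\ee_z
\]
vanishes at $\ee_z$. Now $G$ is even in $x$, $G_{xx}(\ee_z)=-\bar d/2$, and $G_{zz}=-G_{xx}-G_z$. Thus
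\begin{equation}\label{saddle}
 DP(\ee_z)=\operatorname{diag}(-\alpha_1,\alpha_2),\qquad \alpha_1=\bar d/2>0,\quad\alpha_2=(\bar d+\gamma)/2>0.
\end{equation}

We parametrize the configurations as follows. The neck in layer $1$ has position $0$ and size $t_1\eps/L$. For $j\ge2$, let $p_*$ and $\tau_*$ be the position and size of the single neck in layer $j-1$. For $a$ in layer $j$, put
\[
 \tau_a=t_a\tau_*/L,\qquad p_a=p_*+\ee_z+q_a/\sqrt L.
\]
The parameters will range over a fixed compact set on which the $t$'s are positive and the $q_a$ in each layer are distinct. All limits below are uniform on that set. Note that $|\log\tau_a|/L\to1$.

For the neck in layer $1$, $R_a$ is $W$ plus the sum of $\tau_{a'}G_{a'}$ over layer $2$. By~\eqref{offset} and~\eqref{force},
\begin{equation}\label{first-layer}
 F_a\cdot\ee_z/\eps\to t_1-\kappa,\qquad d_a/\eps\to2t_1-1.
\end{equation}

For a neck in layer $j\ge2$,
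\[
 R_a=\tau_*G(\cdot-p_*)-2\sum_{a'\in\text{layer }j,\ a'\ne a}\tau_{a'}G_{a'}+\sum_{a'\in\text{layer }j+1}\tau_{a'}G_{a'}.
\]
The last sum is $O(\tau_*/L^2)$ in $C^1$ near $p_a$. Define
\[
 V_a=d_a/\tau_*-\bar d,\qquad Z_a=\sqrt L\,\big(F_a/\tau_*-\tfrac12V_a\ee_z\big).
\]
The terms $\tau_a|\log\tau_a|$ from~\eqref{offset} and~\eqref{force} cancel in $Z_a$:
\[
 Z_a=\frac{\sqrt L}{\tau_*}\Big(DR_a(p_a)+\tfrac12\big(R_a(p_a)+\tau_*\bar d\big)\ee_z\Big)+O(L^{-1/2}).
\]
By~\eqref{pole} and~\eqref{saddle},
\begin{equation}\label{other-layers}
\begin{aligned}
 V_a&\to2(t_a-\gamma),\\
 Z_a&\to\operatorname{diag}(-\alpha_1,\alpha_2)\,q_a+2\sum_{a'\ne a}t_{a'}\frac{q_a-q_{a'}}{|q_a-q_{a'}|^2},
\end{aligned}
\end{equation}
where the sum is over layer $j$.

Suppose that the layer has $m$ necks. The function
\[
 \frac{\alpha_1}2\sum_a\lambda_a^2-2\gamma\sum_{a<a'}\log(\lambda_{a'}-\lambda_a)
\]
is strictly convex and proper on $\{\lambda_1<\dots<\lambda_m\}$. Its minimum point is unique, and therefore satisfies $\lambda_{m+1-a}=-\lambda_a$. (As Stieltjes observed, the $\lambda_a$ are rescaled zeros of a Hermite polynomial.) The limits in~\eqref{other-layers} vanish at $t_a=\gamma$, $q_a=(\lambda_a,0)$.

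This zero is nondegenerate. Indeed, let $A$ be the positive semidefinite matrix given by
\[
 (A\zeta)_a=2\gamma\sum_{a'\ne a}\frac{\zeta_a-\zeta_{a'}}{(\lambda_a-\lambda_{a'})^2}.
\]
The Jacobian of the limit map is block triangular, with diagonal blocks $2I$, $-\alpha_1I-A$, and $\alpha_2I+A$. Each block is invertible.

Now restrict to symmetric configurations. By equivariance, the map
\[
 \big(t_1,(t_a,q_a)\big)\mapsto\big(F_1\cdot\ee_z/\eps,\,(V_a,Z_a)\big)
\]
takes the subspace of symmetric parameters to the corresponding symmetric subspace. Here $F_1$ is the force in layer $1$; its $x$-component vanishes by symmetry. The map is continuous, and it converges uniformly on a small ball to a map with a nondegenerate zero at the center, where $t_1=\kappa$. By degree theory, it has a zero in the ball when $\eps$ is small.

At that zero, all the forces vanish, and $d_a=\bar d\tau_*$ throughout each layer $j\ge2$. We may choose the ball so that $t_1\ge5/8$ on it. Then $d_1\ge\eps/5$ by~\eqref{first-layer}. The asserted bounds follow.
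\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
Take the configuration in Theorem~\ref{balancing-theorem}. Translate $\Sigma_j$ by $(d_1+\dots+d_j)\ee_y$, and insert the neck pieces. The result is a connected, properly immersed translator $M$, smooth by elliptic regularity and symmetric about $\{x=0\}$. Topologically, it consists of $k$ planes joined in a chain, with $g+1$ tubes in the last link and one tube in each of the others. So it has genus $g$ and $k$ ends. It is embedded by Lemma~\ref{embedded-lemma} below.

By (D1), $\sup|u_0|\to0$ as $\eps\to0$, so $M$ lies in a slab of width $2b+o(1)$. Here $b$ can be as close to $\pi/2$ as we like. Since $z$ is proper on $D$ and $|u_0|\le Ce^{-z/2}$ outside a compact set, the end of $\Sigma_0$ is asymptotic to $D$. The other ends are planar by Lemma~\ref{end-lemma} below.

Finally, we compute the entropy. Outside a compact set, $M$ consists of $k-1$ graphs with bounded gradient and a $C^1$-small perturbation of a convex surface. Thus $M$ has bounded area ratios, and Huisken's monotonicity formula~\cite{huisken} applies to $M+t\ee_z$. It shows that
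\[
 T\mapsto\Phi_{q+T\ee_z,\,t+T}[M]\qquad(T\ge0)
\]
is nondecreasing. Fix $R$. For large $T$, the part of $M$ in the ball of radius $R\sqrt T$ about $q+T\ee_z$ consists of $k+1$ graphs over the $xz$-plane: one from each planar end, and two from the arms of the $\Delta$-wing. The graphs have bounded height, and their gradients tend to $0$ as $T\to\infty$. Hence the limit is $k+1$ for every $q$ and $t$, and so $\entropy(M)=k+1$.
\end{proof}

\begin{lemma}\label{embedded-lemma}
If $\eps$ is small, then $M$ is embedded.
\end{lemma}

\begin{proof}
Each $N_a$ is embedded and lies over the disk $\{r_a\le3\tau_a\}$, and each $\Sigma_j$ with $j\ge1$ is a graph. The surface $D$ is convex with principal curvatures at most $1$, so it has an embedded tubular neighborhood of fixed width. Also, $\xi$ has bounded derivatives and $\xi\cdot\nu\ge1/2$. Since $u_0$ is uniformly small, $\Sigma_0$ is embedded.

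Consider the gaps
\[
 g_j=d_j+w_j-w_{j-1},
\]
where we restrict $g_1$ to $\BB(0,n+1)$. Let $B_j$ be the disk of radius $1/4$ about $(0,j-1)$. Outside $B_j$, the necks of layer $j$ contribute $O(\eps L^{-j})$ to $g_j$, which is $o(d_j)$. A neck of layer $j\pm1$ contributes at least $\tau_aG_a-\eps^{1+\theta}$, because $\arccosh\varrho\le\log2\varrho$. The term $W$ is positive, and the $v$'s are $O(\eps^{1+\theta})$. Thus
\begin{equation}\label{gap}
 g_j\ge\frac{d_j}2+\sum_{a\in\text{layers }j\pm1}\tau_aG_a\qquad\text{outside $B_j$},
\end{equation}
wherever $g_j$ is defined. On $B_j$ minus the disks $\{r_a<3\tau_a\}$, the function $g_j$ satisfies a linear elliptic equation with no zeroth-order term. It is positive on $\partial B_j$ by~\eqref{gap}, and on the small circles by~\eqref{near-neck}. So it is positive throughout.

Let $a$ be a neck in layer $j$. On the circle $\{r_a=3\tau_a\}$, \eqref{gap} gives $g_{j\pm1}\ge c\tau_aL$ (for those of the two gaps that exist). Over the disk bounded by that circle, $y$ varies by $O(\tau_a)$ on $N_a$, and by $o(\tau_a)$ on sheets $j+1$ and $j-2$. Hence $N_a$ lies strictly between those sheets.

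It remains to consider $\Sigma_0'$, the result of removing from $\Sigma_0$ the graph of $w_0$ over $\BB(0,n+1)$. On any translator, $\Delta y+\nabla z\cdot\nabla y=0$. We have $y\le C\eps/L$ on $\partial\Sigma_0'$, and $\limsup y\le0$ at infinity. By the maximum principle, $y\le C\eps/L$ on $\Sigma_0'$. Outside the cylinder over $\BB(0,n+1)$, the other sheets lie in $\{y\ge d_1-C\eps/L\}$, so they miss $\Sigma_0'$. Inside the cylinder, $\Sigma_0'$ is close to $\{y=-2b\}$, and the rest of $M$ is close to $\{y=0\}$.
\end{proof}

\begin{lemma}\label{end-lemma}
For $j\ge1$, $w_j(p)\to0$ as $|p|\to\infty$.
\end{lemma}

\begin{proof}
Outside $\BB(0,n+1)$, the function $w=w_j$ satisfies $|w|\le C\omega_0$ and $a^{ij}w_{ij}+w_z=0$, with $\frac12I\le(a^{ij})\le I$. Let $r=|p|$, $\zeta=r+z$, and
\[
 \Psi=r^{-1/16}e^{-\zeta/4}.
\]
We have $|D\zeta|^2=2\zeta/r$, $\zeta_z=D\zeta\cdot Dr=\zeta/r$, and $a^{ij}\zeta_{ij}\ge1/(2r)$. Thus
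\[
 \frac{a^{ij}\Psi_{ij}+\Psi_z}{\Psi}\le-\frac1{8r}+\frac1{16r}-\frac{\zeta}{8r}+\frac\zeta{32r^2}+O(r^{-2}),
\]
which is negative for $r\ge r_0$ if $r_0$ is large. Choose $C_1$ so that $|w|\le C_1\Psi$ on $\{r=r_0\}$. Given $\sigma>0$, choose $T$ so that $|w|\le\sigma$ on $\{z\ge T\}$. On $\{z\le T\}$, the function $\sqrt{1+x^2}+T-z$ is a positive supersolution that tends to infinity at infinity. By the maximum principle,
\[
 |w|\le C_1\Psi+\sigma+\sigma'\big(\sqrt{1+x^2}+T-z\big)\qquad(r\ge r_0,\ z\le T)
\]
for every $\sigma'>0$. Letting $\sigma'\to0$ and then $\sigma\to0$ gives $|w|\le C_1\Psi$ for $r\ge r_0$.
\end{proof}

\section{The Linear Operators}\label{linear-section}

\begin{lemma}\label{plane-lemma}
On the plane, $f\mapsto-\frac1{2\pi}G*f$ is a bounded right inverse of $\Lambda$ from $Y$ to $X$.
\end{lemma}

\begin{proof}
We have $K_0(t)\le Ct^{-1/2}e^{-t}$ for $t>0$, and $K_1/K_0=1+O(1/t)$ for $t\ge1$. Together with~\eqref{pole}, these give
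\begin{equation}\label{green-bounds}
 G\le C|p|^{-1/2}e^{-(|p|+z)/2},\qquad |DG|\le C|p|^{-1}e^{-(|p|+z)/3}.
\end{equation}
Let $z_+=\max\{z,0\}$. Since $|p|+z=2z_++x^2/(|p|+|z|)$,
\[
 \int G\,dx\le Ce^{-z_+},\qquad\int|DG|\,dx\le C|z|^{-1/2}e^{-2z_+/3}.
\]
As functions of $z$, the convolutions of the right sides with $\omega_2$ are at most $C\omega_0$ and $C\omega_1$, respectively. That bounds $v=-\frac1{2\pi}G*f$ and $Dv$. Now apply the Schauder estimates to $v-v(p)$ on $\BB(p,2)$.
\end{proof}

\begin{lemma}\label{wing-lemma}
On $D$, the operator $\Lambda_0$ has a bounded right inverse from $Y$ to $X$. Its norm is unchanged by vertical translation of $D$.
\end{lemma}

\begin{proof}
Since $D$ is a translator, $\Lambda_0u=(\xi\cdot\nu)^{-1}J((\xi\cdot\nu)u)$, where
\[
 J=\Delta+\nabla z\cdot\nabla+|A|^2
\]
is the Jacobi operator. So it suffices to consider $J$. Let $H=|\HH|=-\ee_z\cdot\nu$, and let $\mathcal K>0$ be the Gauss curvature. Then
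\[
 |A|^2=H^2-2\mathcal K\le1,\qquad JH=0,\qquad\Delta z=H^2=1-|\nabla z|^2.
\]
For $\Psi_0=e^{-z/2}$ and $\Psi_1=H^{1/2}e^{-z/2}$, these identities give
\begin{align*}
 J\Psi_0&\le\left(H^2-\tfrac14\right)\Psi_0,\\
 J\Psi_1&=-\left(\mathcal K+\tfrac14|\nabla(\log H+z)|^2\right)\Psi_1.
\end{align*}

We claim that the last factor in parentheses has a positive lower bound on $\{H\ge1/4\}$. That is clear on compact sets. Consider a divergent sequence in $\{H\ge1/4\}$. Near each of its points, $D$ is a vertical graph over a disk of fixed radius, because $|A|\le1$. Thus $y$ stays in a compact subset of $(-2b,0)$, and so $|x|\to\infty$. A subsequence of the corresponding translates of $D$ converges to a tilted grim reaper. Along its rulings, $H$ is constant and $z$ has nonzero derivative. This proves the claim.

It follows that for small $c>0$, the function $\Psi=\Psi_1+c\Psi_0$ is comparable to $e^{-z/2}$ and satisfies $J\Psi\le-c'e^{-z/2}$ for some $c'>0$. Suppose that $0\le f\le e^{-z/2}$. Solve $Ju=-f$ with zero boundary values on an exhaustion of $D$ by compact domains. The solutions increase, and they are bounded by $\Psi/c'$. Their limit is the integral of $f$ against the minimal Green's function of $J$. This defines a linear right inverse, which is bounded from $Y$ to $X$ by the Schauder estimates. A vertical translation multiplies both norms by the same constant.
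\end{proof}

The right inverses in these two lemmas are integral operators. They commute with reflection in $\{x=0\}$, and by dominated convergence they preserve bounded, locally uniform convergence.

\begin{lemma}\label{catenoid-lemma}
There is a linear operator $K$ on $\Cc$ such that $|Kf|_{2,\delta}\le C|f|_{0,\delta-2}$ and such that $\Hh'(0)Kf=f+\mu\cdot N$ for some $\mu\in\RR^2$. It commutes with reflection in $\{x=0\}$, and it preserves bounded, locally uniform convergence.
\end{lemma}

\begin{proof}
After conjugation by $\xi\cdot\nu$, the operator $\Hh'(0)$ becomes the Jacobi operator of the catenoid. In the conformal coordinates $(y,\vartheta)$, that is
\[
 (\cosh y)^{-2}\big(\partial_y^2+\partial_\vartheta^2+2(\cosh y)^{-2}\big).
\]
We use the standard theory of operators on cylinders (see, for example, \cite{MP}). Since $\delta$ is not an integer, the operator is Fredholm between our weighted spaces, and its range is the annihilator of the Jacobi fields that are $O(\varrho^{-\delta})$. By separation of variables, those fields are spanned by $\nu_x$ and $\nu_z$.

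The matrix $\int_\Cc(\xi\cdot\nu)\,\nu'\otimes N$ is invertible. So for each $f$, there is exactly one $\mu$ for which $f+\mu\cdot N$ is in the range of $\Hh'(0)$. Let $Kf$ be the preimage that is orthogonal in $L^2(\Cc\cap\{\varrho\le3\})$ to the finite-dimensional kernel. By unique continuation, this determines $Kf$. The remaining assertions follow from this characterization.
\end{proof}

\section{The Arm of a $\Delta$-Wing}

\begin{proposition}\label{arm-proposition}
If $s<1/3$, then there is a sequence of vertical translates of $D$ for which $\eps=W(0)\to0$, for which $-W_z(0)/\eps$ has a finite limit $\kappa\ge3/4$, and for which {\rm(D1)} and {\rm(D2)} hold.
\end{proposition}

\begin{proof}
Normalize $D$ so that $f(0,-b)=0=\min f$. The function $W$ is convex, with $0<W<b$, on the domain $\Omega=\{z>f(x,-b)\}$. It satisfies $a^{ij}W_{ij}+W_z=0$, where $0<(a^{ij})\le I$. By convexity and the behavior as $x\to\pm\infty$, we have $|f_x|\le s$. Therefore $z\le s|x|$ on $\partial\Omega$, and
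\[
 W(x,z)\le W(0,z-s|x|)\to0\qquad\text{as $z-s|x|\to\infty$}.
\]

Let $B=e^{-7z/8}\cosh(7x/24)$. This function is convex, so
\[
 a^{ij}B_{ij}+B_z\le\Delta B+B_z=-\tfrac7{288}B<0.
\]
Since $s<1/3$, we have $B\ge1/2$ on $\partial\Omega$. Also, $B\to\infty$ along any divergent sequence in $\Omega$ on which $z-s|x|$ is bounded above. Thus $W-2bB\le0$ on $\partial\Omega$, and its upper limit at infinity is at most $0$. By the maximum principle, $W\le2bB$. In particular,
\begin{equation}\label{decay}
 W(0,z)\le2b\,e^{-7z/8}.
\end{equation}
Hence there are heights $Z\to\infty$ at which $-W_z(0,Z)\ge\frac34W(0,Z)$. Let $\eps=W(0,Z)$. By~\eqref{decay}, $e^{Z/2}\le C\eps^{-4/7}$. This is (D1) for $D-Z\ee_z$.

At distance at least $1$ from $\partial\Omega$, convexity gives $|DW|\le b$. So the equation is uniformly elliptic there. By interior estimates and the Harnack inequality,
\[
 |D^lW|\le C_lW
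\]
at distance at least $2$ from $\partial\Omega$. That region contains $\BB((0,Z),Z/2)$ when $Z$ is large. It follows that $W\le\eps e^{C_1|p-(0,Z)|}$ on this disk. Integrating along the $z$-axis also shows that $L\le CZ$. Thus (D2) holds for $D-Z\ee_z$ if $c_0$ is small. Finally, $-W_z(0,Z)/\eps$ lies in $[3/4,C_1]$, so it converges along a subsequence.
\end{proof}

\begin{thebibliography}{HIMW19}

\bibitem[BLT20]{BLT}
T. Bourni, M. Langford, and G. Tinaglia,
\emph{On the existence of translating solutions of mean curvature flow in slab regions},
Anal. PDE \textbf{13} (2020).

\bibitem[CSS07]{CSS}
J. Clutterbuck, O. Schn\"urer, and F. Schulze,
\emph{Stability of translating solutions to mean curvature flow},
Calc. Var. Partial Differential Equations \textbf{29} (2007).

\bibitem[DdPN17]{DDN}
J. D\'avila, M. del Pino, and X. H. Nguyen,
\emph{Finite topology self-translating surfaces for the mean curvature flow in $\RR^3$},
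Adv. Math. \textbf{320} (2017).

\bibitem[dPKW11]{DKW}
M. del Pino, M. Kowalczyk, and J. Wei,
\emph{On De Giorgi's conjecture in dimension $N\ge9$},
Ann. of Math. \textbf{174} (2011).

\bibitem[GMM22]{GMM1}
E. S. Gama, F. Mart\'in, and N. M. M{\o}ller,
\emph{Finite entropy translating solitons in slabs},
arXiv preprint (2022).

\bibitem[GMM26]{GMM2}
E. S. Gama, F. Mart\'in, and N. M. M{\o}ller,
\emph{Collapsed translating solitons with planar wings},
arXiv:2610.31669.

\bibitem[HIMW19]{HIMW}
D. Hoffman, T. Ilmanen, F. Mart\'in, and B. White,
\emph{Graphical translators for mean curvature flow},
Calc. Var. Partial Differential Equations \textbf{58} (2019).

\bibitem[HMW23]{annuloids}
D. Hoffman, F. Mart\'in, and B. White,
\emph{Translating annuli for mean curvature flow},
arXiv:2308.02210.

\bibitem[Hui90]{huisken}
G. Huisken,
\emph{Asymptotic behavior for singularities of the mean curvature flow},
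J. Differential Geom. \textbf{31} (1990).

\bibitem[Kap17]{kapouleas}
N. Kapouleas,
\emph{Minimal surfaces in the round three-sphere by doubling the equatorial two-sphere, I},
J. Differential Geom. \textbf{106} (2017).

\bibitem[MP01]{MP}
R. Mazzeo and F. Pacard,
\emph{Constant mean curvature surfaces with Delaunay ends},
Comm. Anal. Geom. \textbf{9} (2001).

\bibitem[Pen26]{peng}
J. Peng,
\emph{Entropy gaps and classification of translating surfaces},
arXiv:2612.38718.

\bibitem[Smi15]{smith}
G. Smith,
\emph{On complete embedded translating solitons of the mean curvature flow that are of finite genus},
arXiv preprint (2015).

\bibitem[Tra02]{traizet}
M. Traizet,
\emph{An embedded minimal surface with no symmetries},
J. Differential Geom. \textbf{60} (2002).

\bibitem[TW05]{traizet-weber}
M. Traizet and M. Weber,
\emph{Hermite polynomials and helicoidal minimal surfaces},
Invent. Math. \textbf{161} (2005).

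\bibitem[Whi22]{white}
B. White,
\emph{The boundary term in Huisken's monotonicity formula and the entropy of translators},
arXiv preprint (2022), revised 2023.

\end{thebibliography}

\end{document}
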